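\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}

\title{Sharp Bounds for Point Configurations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least possible Hausdorff dimension of the set of congruence classes of four or more points spanned by a planar set of given dimension at most $3/2$. Namely, if $Y\subseteq\R^2$ is such a Borel set and $k\ge3$, then
$$\dim_H(\Delta^kY)\ge k\dim_H(Y),$$
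where $\Delta^kY$ is the set of congruence classes of $(k+1)$-tuples in $Y$. No regularity is assumed, and the bound is sharp throughout this range. For $k\ge4$ one of the points may be pinned. When $\dim_H(Y)\le1/2$, the bound also holds for triangles.
\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^2$ with $\C$. Given points $x^0,\dots,x^k$ with $x^0\ne x^1$, let $M$ be the rigid motion (orientation-preserving isometry) which sends $x^0$ to the origin and $x^1$ to the positive real axis. The \emph{shape} of the configuration is
$$\Sigma(x^0,\dots,x^k)=(Mx^1,\dots,Mx^k)\in\R\times\C^{k-1}=\R^{2k-1}.$$
Two configurations have the same shape exactly when a rigid motion carries one onto the other. For $Y\subseteq\R^2$ and $x\in\R^2$, put
$$\Delta^k_xY=\{\Sigma(x,x^1,\dots,x^k)\mid x^1,\dots,x^k\in Y,\ x^1\neq x\},\qquad \Delta^kY=\bigcup_{x\in Y}\Delta^k_xY.$$
For $k=1$ these are the pinned distance set and the distance set of $Y$.

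Our question is how small the Hausdorff dimension of these sets can be, given that of $Y$. By the theorem of Guth and Katz \cite{GK}, $N$ points determine $\gtrsim N^k/\log N$ shapes. This suggests the lower bound $k\dim_H(Y)$, as long as this number does not exceed $2k-1$.

For distances in large sets, the answer is given by Falconer's conjecture \cite{Fal}, which was recently proved by OpenAI \cite{OAI}. In the plane it reads as follows.

\begin{theorem}\label{thm:falconer}
If $Y\subseteq\R^2$ is compact and $\dim_H(Y)>1$, then $\Delta^1Y$ has positive Lebesgue measure.
\end{theorem}

For smaller sets, sharp bounds have required regularity hypotheses; see \cite{SW,CSWZ}. The best general estimate was announced by Cs\"ornyei and Stull in their paper on radial projections \cite{CS}, and proved by Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull \cite{CCLLMS}.

\begin{theorem}\label{thm:threequarters}
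If $Y\subseteq\R^2$ is Borel and $s=\dim_H(Y)\le1$, then
$$\sup_{x\in Y}\dim_H(\Delta^1_xY)\ge 3s/4.$$
\end{theorem}

For $k\ge2$, most of the literature concerns large sets. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} showed that $\Delta^2Y$ has positive measure when $\dim_H(Y)>8/5$. They also presented an example, due to Erdo\u gan and Iosevich, which rules out any threshold below $3/2$. Larger $k$ are treated in \cite{CIMP}.

We obtain the sharp bound, for arbitrary Borel sets of dimension at most $3/2$, as soon as the configurations have four points.

\begin{theorem}\label{thm:main}
Let $Y\subseteq\R^2$ be a Borel set with $s=\dim_H(Y)\le3/2$. If $k\ge3$, or if $k=2$ and $s\le1/2$, then
\begin{equation}\label{eq:main}
\dim_H(\Delta^kY)\ge ks.
\end{equation}
\end{theorem}

With one more point we can pin a vertex, and the pin may be taken from a second set.

\begin{theorem}\label{thm:pinned}
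Let $X,Y\subseteq\R^2$ be non-empty Borel sets with $s=\dim_H(Y)\le3/2$. If $k\ge4$, or if $k=3$ and $s\le1/2$, then
$$\sup_{x\in X}\dim_H(\Delta^k_xY)\ge(k-1)s+\min\{\dim_H(X),s\}.$$
In particular, $\sup_{x\in Y}\dim_H(\Delta^k_xY)\ge ks$.
\end{theorem}

\begin{remark}
The bound $ks$ is sharp in both theorems, for every $s$. Let $Y$ consist of the points of $[0,1]^2$ which lie within $q_j^{-2/s}$ of $q_j^{-1}\Z^2$ for all $j$. If the integers $q_j$ grow fast enough, then $\dim_H(Y)=s$; see \cite{Fal}. Up to translation, there are $O(q_j^{2k})$ lattice configurations near the unit square. Moreover, $\Sigma$ is Lipschitz on bounded sets where $|x^1-x^0|\ge c>0$. The corresponding part of $\Delta^kY$ is therefore covered by $O(q_j^{2k})$ balls of radius $O_c(q_j^{-2/s})$, and so $\dim_H(\Delta^kY)\le ks$.
\end{remark}

\begin{remark}
Over each distance, $\Delta^kY$ contains an isometric copy of $Y^{k-1}$. Thus Theorem \ref{thm:threequarters} yields the bound $(k-\frac14)s$ for $s\le1$, which is the best previous estimate we know of in that range. For $s>1$, Theorem \ref{thm:falconer} yields $(k-1)s+1$, which is again smaller than $ks$. We do not prove \eqref{eq:main} for distances, nor for triangles when $s>1/2$. Remark \ref{rem:missing} explains what is missing.
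\end{remark}

The heart of the proof is Theorem \ref{thm:motion}, an upper bound for the Kolmogorov complexity of a rigid motion. Informally, a set of dimension $s$ has at most an $s$-dimensional family of approximate symmetries, and the bound deteriorates linearly when the symmetries are only partial. To prove this, we take two independent motions $g,\tilde g$ which agree at a point $x$. For any other point $x'$, the perpendicular bisector of $x'$ and $\tilde g^{-1}gx'$ passes through $x$, and its direction is a rotated radial projection of $x'$ from $x$. This turns a question about distances into one about radial projections, where the theorem of Orponen, Shmerkin and Wang \cite{OSW} is available. For $s>1$, and for triangles, we also use the incidence theorem of Ren and Wang \cite{RW}.

Several of the tools are borrowed. The passage from congruent configurations to rigid motions is due to Elekes and Sharir \cite{ES}, and in the fractal setting to \cite{GILP}. In their coordinates, our bisector argument is a version of Wolff's hairbrush \cite{Wol}. The algorithmic form of the Ren--Wang theorem, and the idea of feeding its conclusion back into its hypothesis, come from \cite{CS}. The selection of scales in Theorem \ref{thm:gain} is in the spirit of the two-ends estimates of Wang and Wu \cite{WW}.

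\section{Preliminaries}

\subsection{Discretized incidences}

Let $\delta$ be a dyadic number. A non-empty family $\P$ of dyadic $\delta$-squares in $[0,1]^2$ is a \emph{$(\delta,\alpha,C)$-set} if every dyadic square of side $r\ge\delta$ contains at most $Cr^\alpha|\P|$ of its members. A \emph{$\delta$-tube} is the set of lines whose slope and intercept lie in a given dyadic $\delta$-square. A family of tubes is a $(\delta,\alpha,C)$-set if the corresponding family of squares is. A tube \emph{meets} a square if one of its lines does.

The following is Theorem 4.1 of \cite{RW}.

\begin{theorem}\label{thm:RW}
Given $\rho\in(0,1]$, $\alpha\in(0,2]$ and $\eps>0$, there is an $\eps'>0$ with the following property for all small $\delta$. Let $\P$ be a $(\delta,\alpha,\delta^{-\eps'})$-set. For each $Q\in\P$, let $\T(Q)$ be a $(\delta,\rho,\delta^{-\eps'})$-set of $N$ tubes which meet $Q$. Then
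$$\Big|\bigcup_{Q\in\P}\T(Q)\Big|\ge\delta^{-\min\{\alpha,\frac{\alpha+\rho}2,1\}+\eps}N.$$
\end{theorem}

A compactly supported probability measure is \emph{$s$-Frostman} if it gives mass $O(r^s)$ to every ball of radius $r$. We need the radial projection theorem of \cite{OSW} in the following form (see Corollaries 2.21 and 2.22 there).

\begin{theorem}\label{thm:OSW}
Let $0<\sigma<s\le1$ and $\eps>0$. Let $\mu_1,\mu_2$ be $s$-Frostman measures in the plane which have disjoint supports and vanish on every line. Then there are a constant $C$ and a Borel set $H$ with $(\mu_1\times\mu_2)(H)\ge1-\eps$ such that
$$\mu_2(\{y\in T\mid(x,y)\in H\})\le Cr^\sigma$$
whenever $T$ is a strip of width $r$ containing $x$.
\end{theorem}

\subsection{Algorithmic methods}

Fix an oracle $A$, and let $K^A$ denote prefix complexity relative to $A$. Logarithms are in base $2$. Besides symmetry of information, we use three standard facts about strings of length $O(n)$; see \cite{LV}.
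\begin{itemize}
\item[(K1)] For any $b$, fewer than $2^{L+1}$ strings $a$ satisfy $K^A(a\mid b)\le L$.
\item[(K2)] If $a\in S$ and $S$ is enumerable given $b$, then $K^A(a\mid b)\le\log|S|+O(\log n)$.
\item[(K3)] If $w$ is a probability distribution computable from $b$, then $K^A(a\mid b)\le-\log w(a)+O(\log n)$. The strings with $K^A(a\mid b)\le-\log w(a)-L$ have total weight at most $2^{-L}$.
\end{itemize}

We remove the error terms by passing to a limit. Fix a non-principal ultrafilter $\U$ on $\N$. A \emph{datum} is a sequence $a=(a^{(n)})$ of strings of length $O(n)$. For data $a,b,c$, define
$$K(a\mid b)=\lim_{n\to\U}\frac{K^A(a^{(n)}\mid b^{(n)})}n,\qquad I(a:b\mid c)=K(a\mid c)-K(a\mid b,c).$$
Symmetry of information becomes the identity $K(a,b\mid c)=K(a\mid c)+K(b\mid a,c)$. Hence $I$ is symmetric, non-negative, and satisfies the chain rule. In particular,
\begin{equation}\label{eq:super}
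I(a,b:c)\ge I(a:c)+I(b:c)\qquad\text{if }I(a:b)=0.
\end{equation}
We say that $b$ \emph{determines} $a$ if $K(a\mid b)=0$. In that case $I(a:c)\le I(b:c)$. Two data are \emph{equivalent} if each determines the other.

From now on, points, lines and rigid motions may depend on $n$, but they remain in a bounded set. We write $\delta^r$ for $2^{-\lfloor rn\rfloor}$, and we interpret $o(\cdot)$ along $\U$. For a point $x\in\R^d$ and $0\le r\le1$, the datum $x_r$ is the dyadic cube of side $\delta^r$ containing $x$. We call it \emph{$x$ at precision $r$}. Lines, directions and motions are treated in the same way, using coordinates. Inside $K$ or $I$, an object without a subscript is taken at precision $1$. Moving an object by $O(\delta)$ does not change any of its complexities.

Since $K(x_t\mid x_r)\le d(t-r)$ for $r\le t$, all complexities are Lipschitz functions of the precisions, and the limits defining them are uniform in the precisions. The results of Section \ref{sec:lines} remain true, with the same proofs, when every complexity is conditioned on an additional datum.

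\section{Complexity of lines and rigid motions}\label{sec:lines}

The \emph{profile} of a tuple of points $(u^1,\dots,u^m)$ is the function
$$(r_1,\dots,r_m)\mapsto K(u^1_{r_1},\dots,u^m_{r_m})$$
on $[0,1]^m$. Our first lemma produces conditionally independent copies. The construction goes back to \cite{HRSV}; compare also the surrogate points of \cite{CCLLMS}.

\begin{lemma}\label{lem:copy}
Let $u$ and $v$ be tuples of points, and let $W$ be a datum. Suppose that the $\delta$-cube containing $(u,v)$ satisfies some condition which can be checked given $O(\log n)$ bits. Then there is a tuple $\tilde v$ such that $(u,\tilde v)$ satisfies the same condition, has the same profile as $(u,v)$, and $I(\tilde v:W\mid u)=0$.
\end{lemma}

We call $\tilde v$ a \emph{copy of $v$ over $u$, independent of $W$}. The lemma can also be used with a smaller precision in place of $1$.

\begin{proof}
For each $n$, let $\mathbf r$ range over the tuples of precisions which are multiples of $1/\lceil\log n\rceil$. Let $S$ be the set of $\delta$-cubes $v'$, in a fixed bounded region, such that $(u,v')$ satisfies the given condition and
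$$K^A((u,v')_{\mathbf r})\le K^A((u,v)_{\mathbf r}),\qquad K^A(u,v'\mid(u,v')_{\mathbf r})\le K^A(u,v\mid(u,v)_{\mathbf r})$$
for all $\mathbf r$. This set contains the cube of $v$, and it is enumerable given $u$ and $o(n)$ further bits. By (K2), $\log|S|\ge K^A(v\mid u)-o(n)$. By (K1), we may choose $\tilde v\in S$ with $K(\tilde v\mid u,W)\ge K(v\mid u)$.

In particular, $K(u,\tilde v)\ge K(u,v)$. Adding the two inequalities which define $S$ gives the reverse bound, so both become equalities in the limit. The profiles therefore agree. Finally, $K(\tilde v\mid u)=K(v\mid u)\le K(\tilde v\mid u,W)$.
\end{proof}

The next lemma is Kaufman's argument \cite{Kau} in this language.

\begin{lemma}\label{lem:kaufman}
Let $\ell$ be a line with direction $e$ through a point $x\in\R^2$, and let $t\le1$. Then
$$I(x_t:\ell_t)\ge\min_{0\le r\le t}\{K(x_r)+K(e_{t-r}\mid x_t)\}.$$
\end{lemma}

\begin{proof}
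Working at precision $t$, let $\tilde x\in\ell$ be a copy of $x$ over $\ell$, independent of $x_t$. Define $r\le t$ by $|x-\tilde x|+\delta^t=\delta^{r+o(1)}$. Then $x_t$ determines $\tilde x_r$, and $(x_t,\tilde x_t)$ determines $e_{t-r}$. Hence
\begin{align*}
K(x_t)-K(x_r)=K(\tilde x_t\mid\tilde x_r)&\ge K(\tilde x_t\mid x_t)\\
&\ge K(e_{t-r}\mid x_t)+K(\tilde x_t\mid x_t,\ell_t).
\end{align*}
The last term equals $K(x_t\mid\ell_t)$, and the lemma follows.
\end{proof}

A unit vector $\omega$ is \emph{random} for a datum $W$ if $K(\omega\mid W)=1$. Such vectors exist by (K1). They satisfy $I(\omega:W)=0$ and $K(\omega_r\mid W)=r$.

\begin{corollary}\label{cor:marstrand}
If $\omega$ is random for $x\in\R^2$ and $0\le q\le t\le1$, then
$$K(x_q,(\omega\cdot x)_t\mid\omega)\ge\min_{q\le r\le t}\{K(x_r)+t-r\}.$$
\end{corollary}

\begin{proof}
Condition on the square $x_q$ and enlarge it to unit size. Apply Lemma \ref{lem:kaufman}, at precision $t-q$, to the line through $x$ perpendicular to $\omega$. Since $I(\omega:x)=0$, the mutual information in that lemma is at most $K((\omega\cdot x)_t\mid x_q,\omega)$. Now add $K(x_q)$ to both sides.
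\end{proof}

The following is a finite-precision version of the results of \cite[Section 3]{CS}. We give the proof, since our hypotheses are phrased differently.

\begin{theorem}\label{thm:effRW}
Let $\ell$ be a line with direction $e$ through $x\in\R^2$, let $\alpha,\rho>0$, and let $0<t\le1$. Suppose that $K(x_r)\ge\alpha r$ and $K(e_r\mid x_t)\ge\rho r$ for all $r\le t$. Then
$$I(x_t:\ell_t)\ge\min\{\alpha,(\alpha+\rho)/2,1\}\,t.$$
\end{theorem}

\begin{proof}
After an affine map chosen from a fixed finite list, both $x$ and the slope and intercept of $\ell$ lie in $[0,1]^2$. For each $n$, let $Q^*$ and $T^*$ be the $\delta^t$-square and the $\delta^t$-tube containing $x$ and $\ell$. Let $r$ range over the multiples of $t/\lceil\log n\rceil$ in $[0,t]$, and write $Q_r,T_r$ for the ancestors of $Q,T$ at scale $\delta^r$. Put $\T=\{T\mid K^A(T)\le K^A(T^*)\}$. For a $\delta^t$-square $Q$, let $\T(Q)$ consist of the tubes $T\in\T$ which meet $Q$ and satisfy
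$$K^A(T\mid Q,T_r)\le K^A(T^*\mid Q^*,T^*_r)\quad\text{for all }r.$$
The set $\T(Q^*)$ contains $T^*$, and it is enumerable given $Q^*$ and $o(n)$ bits. By (K2), it has at least $N$ elements, where $N=2^{K^A(T^*\mid Q^*)-o(n)}$ is a power of $2$. Let $\P$ consist of the squares $Q$ such that $|\T(Q)|\ge N$ and
$$K^A(Q\mid Q_r)\le K^A(Q^*\mid Q^*_r)\quad\text{for all }r.$$
This set contains $Q^*$ and is enumerable given $o(n)$ bits, so $|\P|\ge2^{K^A(Q^*)-o(n)}$.

By (K1) and symmetry of information, a $\delta^r$-square contains at most $2^{-K^A(Q^*_r)+o(n)}|\P|$ members of $\P$. Thus $\P$ is a $(\delta^t,\alpha,2^{o(n)})$-set. For the same reason, any $N$ tubes of $\T(Q)$ form a $(\delta^t,\rho,2^{o(n)})$-set. Theorem \ref{thm:RW} and the bound $|\T|\le2^{K^A(T^*)+1}$ now give
$$K(\ell_t)\ge K(\ell_t\mid x_t)+(\min\{\alpha,(\alpha+\rho)/2,1\}-\eps)\,t$$
for every $\eps>0$.
\end{proof}

\begin{corollary}\label{cor:sum}
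Let $x,\ell,e,t$ be as above, and let $\rho,\kappa>0$. Suppose that $K(e_r\mid x_t)\ge\rho r$ and $K(x_r\mid\ell_t)\ge\kappa r$ for all $r\le t$. Then
$$I(x_t:\ell_t)\ge\min\{\rho+\kappa,1\}\,t.$$
\end{corollary}

\begin{proof}
Let $\alpha=\inf_{0<r\le t}K(x_r)/r\ge\kappa$ and $\beta=\min\{\alpha,(\alpha+\rho)/2,1\}$. By Theorem \ref{thm:effRW}, $I(x_r:\ell_r)\ge\beta r$ for every $r\le t$. Therefore
$$K(x_r)=I(x_r:\ell_r)+K(x_r\mid\ell_r)\ge(\beta+\kappa)r,$$
so $\alpha\ge\beta+\kappa$. It follows that either $\beta=1$, or $\beta=(\alpha+\rho)/2\ge(\beta+\kappa+\rho)/2$. In the second case $\beta\ge\rho+\kappa$.
\end{proof}

We now turn to rigid motions. Let $g$ be a rigid motion with angle $\theta$, let $y=g(x)$, and put $p=(x,y)$. Assume that
\begin{equation}\label{eq:pair}
K(x_r)\ge sr\quad\text{and}\quad K(y_r)\ge sr\qquad(0\le r\le1).
\end{equation}
For $0\le r\le t\le1$, let $g[r,t]$ be the datum consisting of the square $x_r$, the angle $\theta_{t-r}$, and the image under $g$ of the center of $x_r$ at precision $t$. It describes the restriction of $g$ to $x_r$ with error $O(\delta^t)$. Note that $g[0,t]$ is equivalent to $g_t$. Define
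$$m=I(x:y),\qquad P(c)=K(\theta_c\mid p),\qquad J(r,t)=I(p:g[r,t]).$$

The datum $g[r,t]$ determines $x_r$, and together with $x_t$ it determines $y_t$. Hence
\begin{equation}\label{eq:base}
J(r,t)\ge K(x_t,y_t)-K(x_t\mid x_r)=K(x_r)+K(y_t\mid x_t)\ge s(r+t)-m.
\end{equation}
For $r\le r'\le t$, the data $g[r,t]$ and $x_{r'}$ determine $g[r',t]$, so
\begin{equation}\label{eq:mult}
K(x_{r'}\mid g[r,t])\ge J(r',t)-J(r,t).
\end{equation}
When $s\ne1$ and the angle is not determined by $p$, we can do better than \eqref{eq:base}.

\begin{theorem}\label{thm:gain}
Assume \eqref{eq:pair}, with $0<s\le3/2$. Let $0\le\eta\le\min\{s,|s-1|\}$, and define
$$G(c)=\min_{0\le c'\le c}\Big\{\frac{P(c')}2+\eta(c-c')\Big\}.$$
Then $J(r,t)\ge s(r+t)-m+G(t-r)$ for all $0\le r\le t\le1$.
\end{theorem}

\begin{proof}
For $\eta=0$ this is \eqref{eq:base}. Since $G$ increases with $\eta$, we may assume that $\eta=\min\{s,|s-1|\}>0$. Observe that
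\begin{equation}\label{eq:Glip}
G(c)\le G(c')+\eta(c-c')\qquad(c'\le c).
\end{equation}
Fix $0<\lambda<1$, and let $(r,t)$ maximize
$$s(r+t)-m+\lambda G(t-r)-J(r,t).$$
It suffices to show that the maximum is not positive. Suppose that it is, and put $c=t-r$. By \eqref{eq:base}, $G(c)>0$.

We first select a range of scales. Let
$$\gamma=\lambda\sup_{0\le c'<c}\frac{G(c)-G(c')}{c-c'},$$
so that $0<\gamma\le\lambda\eta<\eta$. Choose $\rho$ with $2\gamma<\rho<2\gamma/\lambda$. There is a $c'<c$ with $G(c)-G(c')>\frac\rho2(c-c')$. Let $c''$ attain the minimum defining $G(c')$. Since $P(c)/2\ge G(c)$ and $\eta>\rho/2$, we obtain $P(c)-P(c'')>\rho(c-c'')$. So the minimum of $P(q)-\rho q$ over $0\le q\le c$ is attained at some $c_0<c$. Put $h=c-c_0$.

Next we rescale. Let $Z=g[r,r+c_0]$. From $Z$ and $O(1)$ further bits, we can compute a point $a$ with $|x-a|=O(\delta^r)$, and a rigid motion $g_*$ such that
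$$g_*^{-1}g(a+\xi)=a+\exp(\ii\psi)\,\xi+v\qquad(\xi\in\C),$$
where $|\psi|\le1$, $\psi=O(\delta^{c_0})$ and $v=O(\delta^{r+c_0})$. Take $\xi=x-a$ and $\zeta=g_*^{-1}y-a$, and define
$$z=\frac{\zeta-\xi}{\delta^r\delta^{c_0}},\qquad w=\frac{\ii(\zeta+\xi)}{\delta^r},\qquad \tau=\frac{\tan(\psi/2)}{\delta^{c_0}},\qquad b=\frac{(1-\ii\tan(\psi/2))v}{\delta^r\delta^{c_0}}.$$
These quantities are bounded, $\tau$ is real, and
\begin{equation}\label{eq:linear}
z=\tau w+b.
\end{equation}
For the rest of the proof, all complexities are conditioned on $Z$. Then $p$ determines $(w,z)_h$, and $(\tau,b)_q$ is equivalent to $g[r,r+c_0+q]$. Write $\Gamma=(\tau,b)_h$, which is equivalent to $g[r,t]$. Given $\Gamma$, the data $w_q$ and $x_{r+q}$ are equivalent for $q\le h$. Put
$$I_q=I(p:(\tau,b)_q)=J(r,r+c_0+q)-J(r,r+c_0).$$
For $0\le q\le h$ we have
\begin{align}
K(\tau_q\mid p)&\ge\rho q,\label{eq:a}\\
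I_h-I_q&\le(s+\gamma)(h-q),\label{eq:b}\\
K(w_q\mid\Gamma)&\ge(s-\gamma)q.\label{eq:c}
\end{align}
Indeed, \eqref{eq:a} follows from the choice of $c_0$. For \eqref{eq:b}, compare the maximizer $(r,t)$ with $(r,t-h+q)$. For \eqref{eq:c}, compare it with $(r+q,t)$ and use \eqref{eq:mult}.

Let $\omega$ be random for all the data introduced so far. Denote the components of a vector along $\omega$ and $\ii\omega$ by one and two primes. By \eqref{eq:linear}, the point $\pi'=(w',z')$ lies on the line with slope $\tau$ and intercept $b'$. Likewise, $\pi''=(w'',z'')$ lies on the line with slope $\tau$ and intercept $b''$.

Suppose that $s<1$. By \eqref{eq:c} and Corollary \ref{cor:marstrand}, $K(w'_q\mid\Gamma,\omega)\ge(s-\gamma)q$. Using this and \eqref{eq:a}, we apply Corollary \ref{cor:sum} to $\pi'$, conditionally on $\omega$. Since $\gamma<\min\{s,1-s\}$ and $\rho>2\gamma$, we get
$$I_h\ge\min\{\rho+s-\gamma,1\}\,h>(s+\gamma)h.$$
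This contradicts \eqref{eq:b} with $q=0$.

Now suppose that $s>1$, so that $\eta=s-1\le1/2$ and $s-\gamma>1$. By \eqref{eq:c} and Corollary \ref{cor:marstrand},
$$K(w_q,w'_h\mid\Gamma,\omega)\ge h+(\eta-\gamma)q.$$
Since $K(w'_h)\le h$, and $w'_h$ is equivalent to $\pi'_h$ given $(\Gamma,\omega)$, this implies
\begin{equation}\label{eq:slice}
K(w'_q\mid\Gamma,\omega)=q,\qquad K(w''_q\mid\Gamma,\omega,\pi'_h)\ge(\eta-\gamma)q.
\end{equation}
Corollary \ref{cor:sum}, applied to $\pi''$ conditionally on $(\omega,\pi'_h)$, gives
\begin{equation}\label{eq:second}
I(p:\Gamma\mid\omega,\pi'_h)\ge\min\{\rho+\eta-\gamma,1\}\,h>(\eta+\gamma)h.
\end{equation}
Next, apply Corollary \ref{cor:marstrand} to $b$, conditionally on $\tau_q$. As $K(\tau_q,b_{q'})\ge I_{q'}$ for $q'\le q$, it follows from \eqref{eq:b} that
$$K((\tau,b')_q\mid\omega)+h-q\ge\min_{q'\le q}\{I_{q'}+h-q'\}\ge I_h-(\eta+\gamma)h.$$
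The point $(\tau,b')$ lies on the line with slope $-w'$ and intercept $z'$. Lemma \ref{lem:kaufman} and the first part of \eqref{eq:slice} therefore give
\begin{equation}\label{eq:first}
I(\pi'_h:\Gamma\mid\omega)\ge I_h-(\eta+\gamma)h.
\end{equation}
By the chain rule, the left sides of \eqref{eq:second} and \eqref{eq:first} add up to $I(p:\Gamma\mid\omega)=I_h$. Hence $I_h>I_h$, a contradiction.
\end{proof}

\section{Proof of main theorems}

We will work with finite families of distinct points $x^i$, not depending on $n$, which satisfy the following conditions for all $0\le r\le1$ and $i\ne j$. Here $e^{ij}=\frac{x^j-x^i}{|x^j-x^i|}$ is the radial projection of $x^j$ from $x^i$.
\begin{itemize}
\item[(C1)] $K(x^i_r)\ge sr$;
\item[(C2)] $K(e^{ij}_r\mid x^i)\ge\min\{s,1\}\,r$;
\item[(C3)] the joint complexity of the family equals $\sum_iK(x^i)$.
\end{itemize}

\begin{lemma}\label{lem:points}
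Let $\mu$ be an $s$-Frostman measure which vanishes on lines, where $s>0$, and let $\nu$ be a $u$-Frostman measure, where $u\ge0$. Assume that both are computable relative to $A$. Then $\nu\times\mu^k$-almost every $(x^0,\dots,x^k)$ has the following properties for every $\U$: the whole family satisfies (C3), the points $x^1,\dots,x^k$ satisfy (C1) and (C2), and $K(x^0_r)\ge ur$. If $\nu=\mu$, then the whole family satisfies (C1)--(C3).
\end{lemma}

\begin{proof}
By (K3) and the Borel--Cantelli lemma, almost every tuple has the following property. For every product of dyadic squares of side at least $2^{-n}$ containing it, the complexity of the product is within $O(\log n)$ of the negative logarithm of its measure. This gives (C1), (C3) and the bound for $x^0$.

For (C2), fix $0<\sigma<\min\{s,1\}$ and $\eps>0$. Apply Theorem \ref{thm:OSW} to the normalized restrictions of $\mu$ to two disjoint closed dyadic squares of positive measure, and let $H$ be the resulting set. Fix a point $x$ and integers $l\le n$. By (K1), only $O(2^{\sigma l}n^{-3})$ directions at scale $2^{-l}$ have complexity at most $\sigma l-3\log n$, given the $2^{-n}$-square containing $x$. Each of them corresponds to a strip of width $O(2^{-l})$ through $x$. So the pairs in $H$ having such a direction for some $l\le n$ form a set of measure $O(n^{-2})$. By the Borel--Cantelli lemma, almost every pair in $H$ satisfies (C2) with $\sigma$ in place of $\min\{s,1\}$. Now let $\eps\to0$ and $\sigma\to\min\{s,1\}$ along sequences, and vary the two squares.
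\end{proof}

The next proposition is the bisector argument described in the introduction.

\begin{proposition}\label{prop:bisector}
Let $x,x'$ be points whose distance is bounded below, and let $e$ be the direction from $x$ to $x'$. Let $g$ be a rigid motion with angle $\theta$. Put $p=(x,gx)$, $p'=(x',gx')$ and $P(q)=K(\theta_q\mid p)$. Suppose that $c\in[0,1]$ and that $P(q)>P(c)$ for all $q\in(c,1]$. Then, with $h=1-c$,
$$I(p:p'\mid g_c)\ge\min_{0\le r\le h}\{K(x_r\mid g)+K(e_{h-r}\mid g,x)\}.$$
\end{proposition}

\begin{proof}
We may assume that $c<1$. By Lemma \ref{lem:copy}, there is a copy $\tilde g$ of $g$ over $(p,\theta_c)$, independent of $(g,p')$, such that $\tilde gx=gx$ and the angle $\tilde\theta$ of $\tilde g$ is within $O(\delta^c)$ of $\theta$. Then $\tilde g$ determines $g_c$, and $K(x_r\mid\tilde g)=K(x_r\mid g)$ for all $r$. Given $p$, the data $\theta_c$ and $g_c$ are equivalent. Independence and the chain rule therefore give
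\begin{equation}\label{eq:dp}
I(p:p'\mid g_c)=I(p,\tilde g:p'\mid g_c)\ge I(p:p'\mid\tilde g).
\end{equation}
For $q>c$, independence also gives $K(\tilde\theta_q\mid p,g)=P(q)-P(c)>0$. Thus $g$ does not determine $\tilde\theta_q$, and so $|\theta-\tilde\theta|=\delta^{c+o(1)}$, the distance being measured modulo $2\pi$.

The motion $\tilde g^{-1}g$ is the rotation about $x$ by the angle $\theta-\tilde\theta$. Let $\ell$ be the perpendicular bisector of $x'$ and $\tilde g^{-1}gx'$. These two points are at distance $\delta^{c+o(1)}$, and $(\tilde g,p')$ determines both of them at precision $1$. Hence $(\tilde g,p')$ determines $\ell_h$.

The line $\ell$ passes through $x$, and its direction $\tilde e$ is $e$ rotated by $(\theta-\tilde\theta)/2$. Using independence once more,
$$K(\tilde e_q\mid\tilde g,x)\ge K(e_q\mid\tilde g,g,x)=K(e_q\mid g,x).$$
Now apply Lemma \ref{lem:kaufman}, conditionally on $\tilde g$, to obtain
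$$I(p:p'\mid\tilde g)\ge I(x_h:\ell_h\mid\tilde g)\ge\min_{0\le r\le h}\{K(x_r\mid g)+K(e_{h-r}\mid g,x)\}.$$
Together with \eqref{eq:dp}, this proves the proposition.
\end{proof}

Given a family satisfying (C1) and (C3), a rigid motion $g$, and a set $S$ of indices, define the \emph{excess}
$$\E(S)=\sum_{i\in S}(K(x^i)-s)+I((x^i)_{i\in S}:g).$$
By \eqref{eq:super}, $\E(S\cup S')\ge\E(S)+\E(S')$ for disjoint $S$ and $S'$.

\begin{theorem}\label{thm:motion}
Let $(x^i)_{i\in S}$ satisfy (C1)--(C3), where either $|S|=4$ and $0<s\le3/2$, or $|S|=3$ and $0<s\le1/2$. Let $g$ be a rigid motion such that each $y^i=gx^i$ has the same profile as $x^i$. Then
$$K(g)\le s+\E(S)-\min_{i\in S}I(x^i:y^i).$$
\end{theorem}

\begin{proof}
Take $\eta=\max\{s-1,0\}$ if $|S|=4$, and $\eta=s$ if $|S|=3$. Let $m_i,P_i,J_i,G_i$ be the quantities attached to $p^i=(x^i,y^i)$ in Section \ref{sec:lines}. Since $K(p^i)=2K(x^i)-m_i$ and $K(p^i\mid g)=K(x^i\mid g)$, we have
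$$J_i(0,1)=s-m_i+\E(\{i\}).$$
By \eqref{eq:mult} and Theorem \ref{thm:gain}, it follows that
\begin{equation}\label{eq:frost}
K(x^i_r\mid g)\ge sr+G_i(1-r)-\E(\{i\})\qquad(0\le r\le1).
\end{equation}

Consider two indices $i\ne j$, ordered so that $G_i(1)\le G_j(1)$. The pair $(p^i,p^j)$ determines $g$, so
$$K(g)+K(x^i,x^j\mid g)=K(p^i)+K(p^j)-I(p^i:p^j).$$
By (C3), this can be written as
\begin{equation}\label{eq:Kg}
K(g)=2s+\E(\{i,j\})-m_i-m_j-I(p^i:p^j).
\end{equation}

Let $c$ be the largest minimizer of $P_i(q)/2-\eta q$ on $[0,1]$, and put $h=1-c$. Then $P_i(q)>P_i(c)$ for $q>c$, and
\begin{equation}\label{eq:Gi}
G_i(1-r)=\frac{P_i(c)}2+\eta(h-r)\qquad(0\le r\le h).
\end{equation}
By \eqref{eq:Glip} and our ordering, $G_j(c)\ge G_j(1)-\eta h\ge P_i(c)/2$. Expanding $I(p^j:p^i,g_c)$ in two ways, and using Theorem \ref{thm:gain}, we get
\begin{align*}
I(p^i:p^j)&=J_j(0,c)-P_i(c)+I(p^i:p^j\mid g_c)\\
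&\ge sc-m_j-\frac{P_i(c)}2+I(p^i:p^j\mid g_c).
\end{align*}
Substituting this into \eqref{eq:Kg} gives
\begin{equation}\label{eq:Kg2}
K(g)\le s+\E(\{i,j\})-m_i+sh+\frac{P_i(c)}2-I(p^i:p^j\mid g_c).
\end{equation}

Suppose that $|S|=4$. Then $\min\{s,1\}=s-\eta$, so (C2) implies
$$K(e^{ij}_{h-r}\mid g,x^i)\ge(s-\eta)(h-r)-I(x^j:g\mid x^i).$$
Add this to \eqref{eq:frost}, and use \eqref{eq:Gi} and the inequality $\E(\{i\})+I(x^j:g\mid x^i)\le\E(\{i,j\})$. Proposition \ref{prop:bisector} then shows that
$$I(p^i:p^j\mid g_c)\ge sh+\frac{P_i(c)}2-\E(\{i,j\}).$$
So \eqref{eq:Kg2} becomes
\begin{equation}\label{eq:two}
K(g)\le s+2\E(\{i,j\})-m_i.
\end{equation}
Split $S$ into two disjoint pairs and average the two instances of \eqref{eq:two}. Since $\E$ is superadditive, the theorem follows in this case.

Suppose that $|S|=3$. Write $S=\{i,j,l\}$, where $G_i(1)$ is the smallest of the three values. Since $\eta=s$, we have $sh+P_i(c)/2=G_i(1)\le G_l(1)$. By \eqref{eq:frost} with $r=0$, $G_l(1)\le\E(\{l\})$. Dropping the last term of \eqref{eq:Kg2}, we conclude that
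$$K(g)\le s+\E(\{i,j\})+\E(\{l\})-m_i\le s+\E(S)-m_i.\qedhere$$
\end{proof}

It remains to apply this bound to the motion between two configurations of the same shape.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pinned}]
We may assume that $\dim_H(Y)>0$. Changing notation, let $0<s<\dim_H(Y)$, and let $\mu$ be an $s$-Frostman measure on $Y$. For Theorem \ref{thm:pinned}, let $\nu$ be a $u$-Frostman measure on $X$, where $u<\dim_H(X)$, or $u=0$ if $\dim_H(X)=0$. For Theorem \ref{thm:main}, take $\nu=\mu$. It suffices to prove the bounds $ks$ and $(k-1)s+\min\{u,s\}$, respectively.

Suppose first that $\mu(\ell)>0$ for some line $\ell$, and let $x$ be any point. For distinct $x^1,\dots,x^k\in\ell\setminus\{x\}$, the shape $\Sigma(x,x^1,\dots,x^k)$ determines the signed distances of the $x^i$ from the point of $\ell$ nearest to $x$, up to a common sign. It does so in a locally Lipschitz way. Since $\mu^k(\ell^k)>0$ and $\mu^k$ is $ks$-Frostman, we get $\dim_H(\Delta^k_xY)\ge ks$, and both theorems follow.

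So assume that $\mu$ vanishes on lines. Choose $A$ so that $\mu$ and $\nu$ are computable relative to it. Let $x=(x^0,\dots,x^k)$ be as in Lemma \ref{lem:points}, and write $\Sigma=\Sigma(x)$. We claim that, for every $\U$,
\begin{equation}\label{eq:claim}
K(\Sigma)\ge ks,\qquad\text{respectively}\qquad K(\Sigma\mid x^0)\ge(k-1)s+\min\{u,s\}.
\end{equation}

For the first bound, let $y$ be a copy of $x$ over $\Sigma$, independent of $x$, whose shape is within $O(\delta)$ of $\Sigma$. After moving $y$ by $O(\delta)$, there is a rigid motion $g$ with $y^i=gx^i$ for all $i$. Then
$$K(x\mid\Sigma)=K(y\mid x)\le K(g\mid x)=K(g)-I(x:g).$$
Let $S$ be a set of four indices, or of three indices if $k=2$. By (C1), (C3) and Theorem \ref{thm:motion},
$$K(\Sigma)=K(x)-K(x\mid\Sigma)\ge(k+1)s+\E(S)-K(g)\ge ks.$$

For the second bound, we instead copy $(x^1,\dots,x^k)$ over $(\Sigma,x^0)$, and keep $y^0=x^0$. Now $g$ is a rotation about $x^0$, and $K(x\mid\Sigma,x^0)\le K(g)-I(x:g)$. Let $S\subseteq\{1,\dots,k\}$ have four elements, or three elements if $k=3$. By (C1), (C3), \eqref{eq:super} and Theorem \ref{thm:motion},
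\begin{align*}
K(\Sigma\mid x^0)&=K(x\mid x^0)-K(x\mid\Sigma,x^0)\\
&\ge ks+\E(S)+I(x^0:g)-K(g)\\
&\ge(k-1)s+I(x^0:g)+\min_{i\in S}I(x^i:y^i).
\end{align*}
Let $\theta\in[-\pi,\pi]$ be the angle of $g$, and define $a\in[0,1]$ by $|\theta|+\delta=\delta^{a+o(1)}$. The rotation $g$ determines its center at precision $1-a$, so $I(x^0:g)\ge u(1-a)$. Also, $x^i$ determines $y^i_a$, so $I(x^i:y^i)\ge sa$. This completes the proof of \eqref{eq:claim}.

Since $\U$ was arbitrary, \eqref{eq:claim} holds with the lower limit as $n\to\infty$ in place of the limit along $\U$. Consider the pinned case, and let $\lambda$ be the image of $\mu^k$ under $\Sigma(x^0,\cdot)$. Given the $\delta$-square containing $x^0$, we can compute a discrete approximation of $\lambda$ by moving every vertex to the center of its $\delta$-square. The number $\lambda(B(\Sigma,\delta))$ is at most the approximating mass of $O(1)$ cubes of side $\delta$, all within $O(\delta)$ of $\Sigma$. By (K3), each of these has mass at most $2^{-K^A(\Sigma\mid x^0)+O(\log n)}$.

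Hence the lower local dimension of $\lambda$ at $\Sigma$ is at least $(k-1)s+\min\{u,s\}$. By Fubini's theorem, for $\nu$-almost every $x^0$ this holds at $\lambda$-almost every point. As $\lambda$ is carried by $\Delta^k_{x^0}Y$, the mass distribution principle gives Theorem \ref{thm:pinned}. The same argument, applied to the image of $\mu^{k+1}$ under $\Sigma$, gives Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The two external theorems play different roles. For four points and $s\le1$ we have $\eta=0$, so Theorem \ref{thm:gain} reduces to \eqref{eq:base}, and the only non-elementary input is the radial projection theorem. For three points and $s\le1/2$, condition (C2) is never used, and the argument rests on Theorem \ref{thm:RW} alone. Both are needed for $1<s\le3/2$.
\end{remark}

\begin{remark}\label{rem:missing}
Theorem \ref{thm:motion} has a counting interpretation. Think of $Y$ as a set of $N=\delta^{-s}$ squares, and of $g$ as one of the motions which map a proportion $1/L$ of $Y$ into $Y$. The theorem corresponds to the bound $NL^4$ for the number of such motions, and to $NL^3$ when $s\le1/2$. For finite sets of points, Guth and Katz \cite{GK} proved the bound $O(NL^2)$.

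The exponent of $L$ is the number of vertices that our proof requires. If the inequality of Theorem \ref{thm:motion} held for $|S|=3$ and all $s\le3/2$, the same proof would give \eqref{eq:main} for triangles in that range. If it held for $|S|=2$ and $s\le1$, that is, if the factor $2$ could be removed from \eqref{eq:two}, we would obtain the conjectured bound $\dim_H(\Delta^1Y)\ge\dim_H(Y)$ for sets of dimension at most $1$. We have not been able to prove either statement.
\end{remark}

\end{document}
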